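\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{Remark}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\gS}{g_{\mathbb{S}^{n-1}}}

\begin{document}

\title[The Loewner-Nirenberg phenomenon for Ricci flow]{A short proof of the Loewner-Nirenberg phenomenon for Ricci flow on a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gang Li proved that the normalized Ricci flow of a geodesic ball in $\mathbb{H}^n$, $n\geq3$, with increasing boundary mean curvature, exists for all time and converges in the interior to a complete hyperbolic metric. We give a short proof of this theorem. Gronwall's inequality on the boundary gives the sign of the curvature. One inequality for the distance to the center then gives both a barrier for the scalar curvature and the completeness of the limit. The proof shows that the convergence is exponential, and it applies for $n=2$ with no growth condition on the boundary data.
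\end{abstract}

\maketitle

\section{Introduction}

Hyperbolic metrics are stationary under the normalization
\begin{align}\label{flow}
\partial_tg=-2(\Ric_g+(n-1)g)
\end{align}
of Hamilton's Ricci flow \cite{Ha}. Bahuaud and Woolgar \cite{BW} showed that a complete, rotationally symmetric, asymptotically hyperbolic metric flows to hyperbolic space if its curvature is negative on planes tangent to the orbits. On compact manifolds with boundary, Gianniotis \cite{Gi,Gi1} developed the local theory of the flow with prescribed mean curvature and conformal class on the boundary.

Loewner and Nirenberg \cite{LN} constructed complete metrics of constant negative scalar curvature on bounded domains. Li \cite{Li} found that \eqref{flow} can likewise produce a complete metric from an incomplete one. Let $\overline M$ be the closed ball of radius $r_0>0$ in $\mathbb{R}^n$, with interior $M$, and consider \eqref{flow} with the conditions
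\begin{align}\label{data}
\begin{split}
&H(g)=\eta(t),\quad [g^T]=[\gS]\quad\text{on }\partial M,\\
&g(0)=dr^2+\sinh^2(r)\,\gS .
\end{split}
\end{align}
Here $H(g)$ is the mean curvature of $\partial M$ and $[g^T]$ is the conformal class of the induced metric. Our purpose is to give a simpler proof of Li's main theorem, in the following form.

\begin{thm}\label{main}
Let $n\geq3$. Let $\eta\in C^2([0,\infty))$ be non-decreasing and non-constant, with
\begin{align}\label{compat}
\eta(0)=(n-1)\coth r_0,\qquad \eta'(0)=0.
\end{align}
Then the solution $g(t)$ of \eqref{flow}--\eqref{data} exists for all $t\geq0$. As $t\to\infty$, it converges to a complete hyperbolic metric $g_\infty$ on $M$, exponentially fast in every $C^j$ norm on every compact subset of $M$.
\end{thm}

This contains \cite[Theorem 1.2]{Li}, which asserts locally uniform convergence and assumes in addition that $\eta\in C^k$ for some $k\geq2$, that $\eta^{(j)}(0)=0$ for $1\leq j\leq k$, and that $\eta'>0$ on an interval $(0,t_0)$.

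In \cite{Li}, the sign of the curvature is obtained from expansions at $t=0$, followed by a continuation argument with the strong maximum principle. Interior curvature bounds and convergence come from Harnack inequalities and contradiction arguments, and completeness comes from the second time derivative of the volume. The sequel \cite{Li2} treats rescaled initial metrics along the same lines. Here the first step is replaced by Gronwall's inequality (Section \ref{sec3}). The others are replaced by the inequality
\[
(\partial_t-\Delta)s\geq-(n-1)\coth s
\]
for the distance $s$ to the center. In the interior, it makes an explicit function of $s$ and $t$ a barrier for the scalar curvature (Section \ref{sec4}). On the boundary, it says that the radius of the ball grows at rate at least $\eta(t)-\eta(0)$, which gives completeness (Section \ref{sec5}).

Several ingredients are not new. The invariant curvature condition, the identities of Section \ref{sec2}, the upper bound in Theorem \ref{sign} and the Schwarz-type Lemma \ref{schwarz} appear in \cite{Li} in other notation; we prove all of them. The use of the difference of the two sectional curvatures goes back to Angenent and Knopf \cite{AK}. The distance inequality is a variant of Perelman's \cite[Lemma 8.3]{Pe}. Combining such an inequality with the quadratic term in the evolution of scalar curvature is an idea of B.-L. Chen \cite{Ch}, and the barrier is of the blow-up type used in \cite{LN}.

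A change of barrier gives the result for surfaces.

\begin{thm}\label{two}
Theorem \ref{main} also holds for $n=2$, with $H(g)$ the geodesic curvature of $\partial M$.
\end{thm}

This is proved in \cite[Theorem 1.3 and Appendix A]{Li} under an upper bound on the growth of $\eta$, which is therefore unnecessary.

Throughout, $m=n-1$, $B_r$ is the coordinate ball of radius $r$, and $\eta$ is as in Theorem \ref{main}. Norms and derivatives refer to $g(t)$ unless stated otherwise. We assume $n\geq3$ except in Section \ref{sec6}.

\section{Preliminaries}\label{sec2}

For a rotationally symmetric family $g=a(r,t)^2dr^2+b(r,t)^2\gS$, let $s=\int_0^ra\,dr$ and $\partial_s=a^{-1}\partial_r$. Time derivatives are taken at fixed $r$. Put
\begin{align}\label{def}
h=\frac{b_s}{b},\qquad q=h^2-1-b^{-2},\qquad w=h_s+b^{-2}.
\end{align}
The sphere $\partial B_r$ has mean curvature $mh$, and $\Delta=\partial_s^2+mh\,\partial_s$ on radial functions. The sectional curvature is $(1-b_s^2)/b^2=-1-q$ on planes tangent to the spheres and $-b_{ss}/b=-1-q-w$ on radial planes. Thus $q$ and $w$ are regular at the origin, and $w=0$ there. Differentiating $q$ gives
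\begin{align}\label{qs}
q_s=2hw.
\end{align}
The tensor $E=\Ric+mg$ has radial eigenvalue $-m(q+w)$ and tangential eigenvalue $-(mq+w)$. Hence \eqref{flow} is the system
\begin{align}\label{ab}
a_t=m(q+w)\,a,\qquad b_t=(mq+w)\,b.
\end{align}

We use the following local existence and continuation statement. A family of metrics is of class $C^3$ if the coordinate derivatives $\partial_t^i\partial_x^jg$ with $2i+j\leq3$ are continuous up to the boundary.

\begin{prop}\label{local}
Problem \eqref{flow}--\eqref{data} has a rotationally symmetric solution of class $C^3$ on $\overline M\times[0,T)$, smooth on $M\times[0,T)$, such that either $T=\infty$ or no bound $0\leq q,w\leq C$ holds on $\overline M\times[0,T)$.
\end{prop}

Solutions of class $C^3$ are determined by their initial and boundary data \cite[Theorem 1.3]{Gi}, so this is the solution considered in \cite{Li}. There, local existence and continuation are drawn from \cite{Gi,Gi1}. Since the continuation theorem in \cite{Gi} is stated for smooth data and $\eta$ is only $C^2$, Appendix \ref{app} derives Proposition \ref{local} from the linear theory of scalar parabolic equations.

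By \eqref{ab}, $\partial_t\partial_s=\partial_s\partial_t-m(q+w)\partial_s$. Applying this to $\log b$ and using \eqref{qs}, we get
\begin{align}\label{ht}
h_t=(mq+w)_s-m(q+w)h=w_s+mh(w-q).
\end{align}
Applying it to $h$, and using $h_s=w-b^{-2}$, we get for $0<r<r_0$
\begin{align}\label{wt}
\begin{split}
w_t&=(h_t)_s-m(q+w)h_s-2b^{-2}(mq+w)\\
&=\Delta w-2mh^2w-2mqh_s-2b^{-2}(mq+w)\\
&=\Delta w-2(m+2mq+nb^{-2})\,w.
\end{split}
\end{align}
On $\partial M$ we have $mh=\eta$, so \eqref{ht} and \eqref{def} give
\begin{align}
&w_s+\eta\,(w-q)=\eta'/m,\label{bw}\\
&q_t=2\eta\eta'/m^2+2b^{-2}(mq+w).\label{bq}
\end{align}
Finally, let $R_g$ be the scalar curvature and set
\[
S=-\operatorname{tr}E=-R_g-n(n-1)=m(nq+2w).
\]
The usual evolution equation for $R_g$ reads
\begin{align}\label{St}
S_t=\Delta S-2mS-2|E|^2\leq\Delta S-2mS-\tfrac2nS^2.
\end{align}
Equality holds at the origin, where $E$ is a multiple of $g$.

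\section{Curvature bounds and long-time existence}\label{sec3}

\begin{thm}\label{sign}
We have $T=\infty$, and on $\overline M\times[0,\infty)$
\begin{align}\label{bounds}
0\leq q\leq\frac{\eta(t)^2}{m^2},\qquad 0\leq w\leq\max_{[0,t]}\Big(\frac{\eta^2}{m^2}+\frac{\eta'}{m\eta}\Big).
\end{align}
\end{thm}

\begin{proof}
It suffices to prove \eqref{bounds} on any interval $[0,t_*]\subset[0,T)$ on which $q>-\frac12$. Indeed, $q=0$ initially, so by continuity $q$ can then never reach $-\frac12$. Thus \eqref{bounds} holds on $[0,T)$, and Proposition \ref{local} gives $T=\infty$.

On such an interval $h^2=1+q+b^{-2}>0$, so $h>0$. Also, the coefficient of $w$ in \eqref{wt} is negative, and $w$ vanishes at $t=0$ and at the origin. Hence a negative minimum or positive maximum of $w$ over $\overline M\times[0,t]$ can only be attained at a point with $r=r_0$. There $w_s\leq0$ or $w_s\geq0$ respectively, so \eqref{bw} and $\eta'\geq0$ give
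\begin{align}\label{ext}
\begin{split}
&w\geq q\quad\text{at a negative minimum},\\
&w\leq q+\eta'/(m\eta)\quad\text{at a positive maximum}.
\end{split}
\end{align}

Let $\mu(t)=-\min_{[0,t]}q(r_0,\cdot)\geq0$. By \eqref{ext}, $w(\cdot,t)\geq-\mu(t)$. Then \eqref{bq} gives $q_t(r_0,t)\geq-C\mu(t)$ on $[0,t_*]$, and so
\[
\mu(t)\leq C\int_0^t\mu(\tau)\,d\tau .
\]
By Gronwall's inequality $\mu\equiv0$. Therefore $w\geq0$.

By \eqref{qs}, $q$ is now non-decreasing in $r$. Hence $S\geq mn\,q(0,t)=S(0,t)$, and so $\Delta S\geq0$ at the origin. The equality case of \eqref{St} gives
\[
S_t\geq-(2m+\tfrac2nS)\,S\quad\text{at the origin}.
\]
Since $S(0,0)=0$, it follows that $S(0,t)\geq0$. Thus
\[
0\leq q(0,t)\leq q(r,t)\leq q(r_0,t)\leq\eta(t)^2/m^2 .
\]
The upper bound for $w$ now follows from \eqref{ext}.
\end{proof}

In particular $E\leq0$. So $g(t)$ is non-decreasing in $t$, and $q$, $w$ and $|E|$ all lie between $0$ and $S$.

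\begin{Remark}
If $\eta(t)>\eta(0)$, then $q(r_0,t)\geq(\eta(t)^2-\eta(0)^2)/m^2>0$. The strong maximum principle for $S_t\geq\Delta S-(2m+2S)S$ gives $S(0,t)>0$, and hence $q(\cdot,t)>0$. This recovers the fact, proved in \cite{Li}, that the sectional curvatures become strictly less than $-1$.
\end{Remark}

\section{Convergence in the interior}\label{sec4}

Let $\ell(t)=s(r_0,t)$ be the radius of $(\overline M,g(t))$.

\begin{lem}\label{dist}
For $0<r\leq r_0$ and $t\geq0$,
\begin{align}\label{key}
0\leq m(h-\coth s)\leq s_t .
\end{align}
Consequently $b\geq\sinh s$, and
\begin{align}
&(\partial_t-\Delta)\cosh s\geq-n\cosh s\quad\text{in }M,\label{cosh}\\
&\ell(t)\geq r_0+\int_0^t\big(\eta(\tau)-\eta(0)\big)\,d\tau.\label{radius}
\end{align}
\end{lem}

\begin{proof}
Since $b_{ss}=(1+q+w)b$, we have
\[
(b_s\sinh s-b\cosh s)_s=(q+w)\,b\sinh s .
\]
Integrate from the origin and divide by $b\sinh s$. This factor is increasing in $s$ and $q+w\geq0$, so
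\[
0\leq h-\coth s\leq\int_0^s(q+w)\,ds .
\]
By \eqref{ab} the last integral is $s_t/m$, which proves \eqref{key}.

The first inequality in \eqref{key} says that $b/\sinh s$, which tends to $1$ at the origin, is non-decreasing in $s$. The second gives \eqref{cosh}, because $\cosh s$ is smooth on $M$ and
\[
(\partial_t-\Delta)\cosh s=(s_t-mh)\sinh s-\cosh s .
\]
At $r=r_0$ it gives $\ell'\geq\eta-m\coth\ell\geq\eta-\eta(0)$, since $\ell\geq r_0$. This proves \eqref{radius}.
\end{proof}

Since $\eta$ is non-constant, we can fix $t_1>0$ and $\epsilon\in(0,1]$ with $\eta(t_1)\geq\eta(0)+\epsilon$. Then \eqref{radius} gives
\begin{align}\label{linear}
\ell(t)\geq\epsilon(t-t_1)\quad\text{for all }t\geq0.
\end{align}

\begin{lem}\label{barrier}
Let $z=2e^{-\epsilon(t-t_1)}\cosh s$ and $N=n(n+4)$. Wherever $z<1$,
\[
S\leq\Phi(z):=\frac{Nz}{(1-z)^2}.
\]
\end{lem}

\begin{proof}
We have $|\nabla z|\leq z$, and $(\partial_t-\Delta)z\geq-(n+1)z$ by \eqref{cosh}. On $(0,1)$ the function $\Phi$ is increasing and convex, with
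\[
z\Phi'=\Phi+\frac{2(1-z)}{N}\Phi^2\leq\Phi+\frac2N\Phi^2,\qquad z^2\Phi''=\frac{4+2z}{N}\Phi^2\leq\frac6N\Phi^2 .
\]
Therefore
\begin{align}\label{super}
\begin{split}
(\partial_t-\Delta)\Phi(z)&\geq-(n+1)z\Phi'-z^2\Phi''\\
&\geq-(n+1)\Phi-\tfrac2n\Phi^2\geq-2m\Phi-\tfrac2n\Phi^2,
\end{split}
\end{align}
where the last step uses $n\geq3$.

Now $z>1$ at $t=0$, and $z>1$ on $\partial M$ by \eqref{linear}. Also $\Phi\to\infty$ as $z\to1$. So if $S-\Phi$ is positive somewhere in $\{z<1,\ t\leq t_*\}$, it attains its maximum over this set at a point of $M\times(0,t_*]$. At that point, \eqref{St} and \eqref{super} give
\[
0\leq(\partial_t-\Delta)(S-\Phi)\leq-2m(S-\Phi)-\tfrac2n(S^2-\Phi^2)<0,
\]
a contradiction.
\end{proof}

To use the barrier, we need interior points to stay at bounded distance from the center.

\begin{lem}\label{schwarz}
For $0<r<r_0$ and $t\geq0$,
\[
\tanh\frac{s(r,t)}2\leq\frac{\tanh(r/2)}{\tanh(r_0/2)}<1.
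\]
\end{lem}

\begin{proof}
By \eqref{ab}, $\partial_t\log(a/b)=(m-1)w\geq0$. Hence
\[
s_r=a\geq\frac{b}{\sinh r}\geq\frac{\sinh s}{\sinh r}.
\]
This says that $\tanh(s/2)/\tanh(r/2)$ is non-decreasing in $r$. Its value at $r_0$ is less than $1/\tanh(r_0/2)$.
\end{proof}

\begin{thm}\label{conv}
The metrics $g(t)$ converge to a smooth metric $g_\infty$ of constant curvature $-1$ on $M$, exponentially fast in every $C^j$ norm on compact sets.
\end{thm}

\begin{proof}
Constants below may depend on the compact subset of $M$ under consideration. By Lemma \ref{schwarz}, $z\leq Ce^{-\epsilon t}$ on each compact set, so Lemma \ref{barrier} gives
\begin{align}\label{decay}
0\leq q,\ w,\ |E|\leq S\leq Ce^{-\epsilon t}.
\end{align}
Since $\partial_tg=-2E$, the metrics converge locally uniformly and exponentially fast to a metric $g_\infty\geq g(t)$.

The passage to derivatives is standard. Shi's local estimates (\cite{Shi}; see also \cite[Section 13]{Ha1}), rescaled to \eqref{flow}, say the following. If the closed $g(t-1)$-ball of radius $\delta$ about $x$ is compact in $M$ and $|\Rm|\leq K$ on it during $[t-1,t]$, then $|\nabla^j\Rm|(x,t)\leq C(n,j,K,\delta)$. Since $g(t)\geq g(0)$, a $\delta$-ball centered in $B_r$ stays inside $B_{r+\delta}$ at all times. So \eqref{decay} bounds every $\nabla^jE$ on compact sets, uniformly in $t$.

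Taylor's formula along geodesics gives, for a tensor $X$ and $0<\theta\leq\delta$,
\[
|\nabla X|(x)\leq C\big(\theta^{-1}\sup|X|+\theta\sup|\nabla^2X|\big),
\]
with the suprema taken over the $\delta$-ball about $x$. Taking $X=\nabla^jE$ and $\theta=\delta e^{-\epsilon t/2^{j+1}}$, we find by induction that $|\nabla^jE|\leq C_je^{-\epsilon t/2^j}$ on compact sets.

Let $\hat\nabla$ be the connection of $g(0)$. If $\hat\nabla^ig$ is bounded for $i<j$, then
\[
|\partial_t\hat\nabla^jg|\leq Ce^{-\epsilon t/2^j}(1+|\hat\nabla^jg|).
\]
By induction, every $\hat\nabla^jg$ is bounded and converges exponentially fast. Hence $g_\infty$ is smooth, and its curvature is $-1$ by \eqref{decay}.
\end{proof}

\section{The limit is complete}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Theorems \ref{sign} and \ref{conv}, only completeness remains. Write $g_\infty=a_\infty^2dr^2+b_\infty^2\gS$. Since $a_\infty\geq a(\cdot,t)$, \eqref{linear} gives
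\[
\int_0^{r_0}a_\infty\,dr\geq\ell(t)\geq\epsilon(t-t_1)\quad\text{for every }t .
\]
The integral is therefore infinite, and every curve leaving all compact subsets of $M$ has infinite $g_\infty$-length. Thus $(M,g_\infty)$ is complete. Being simply connected, it is isometric to $\mathbb{H}^n$.
\end{proof}

\section{The case $n=2$}\label{sec6}

\begin{proof}[Proof of Theorem \ref{two}]
For $n=2$ the flow is a scalar parabolic equation for a conformal factor, with a Robin-type boundary condition, so uniqueness follows from the maximum principle. Define $q$ and $w$ by \eqref{def}. Then $q$ is no longer a sectional curvature, but it is still regular at the origin, $w$ still vanishes there, and the Gauss curvature is $-1-q-w$.

The preceding arguments and Appendix \ref{app} apply with $m=1$, except for the last inequality in \eqref{super}. To repair it, replace $z$ by $\zeta=\sqrt z$. We have $|\nabla\zeta|\leq\zeta$ and $(\partial_t-\Delta)\zeta\geq-\frac32\zeta$. With $N=12$, this gives
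\[
(\partial_t-\Delta)\Phi(\zeta)\geq-\tfrac32\Phi-\tfrac34\Phi^2\geq-2\Phi-\Phi^2 .
\]
Hence $S\leq\Phi(\zeta)$ wherever $\zeta<1$, and \eqref{decay} holds with $\epsilon/2$ in place of $\epsilon$. The rest of the proof is unchanged.
\end{proof}

\appendix
\section{Proof of Proposition \ref{local}}\label{app}

As in \cite{OW,BW}, we use $\rho=b$ as a coordinate, which reduces the flow to a scalar equation. The boundary then moves, and we obtain a Stefan-type problem, which we solve by a routine contraction argument. Write $\mathcal C^l$ for the parabolic H\"older space $C^{l,l/2}$.

We use three facts from \cite{LSU} about the Dirichlet problem for a uniformly parabolic equation $u_t=A\Delta u+F$ on a ball.
\begin{itemize}
\item[(a)] Let $l\in\{\frac12,\frac32\}$. If $A,F\in\mathcal C^l$, and the initial and boundary data are in $\mathcal C^{l+2}$ and compatible to first order, then there is a unique solution in $\mathcal C^{l+2}$, with the Schauder estimate (Theorem IV.5.2).
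\item[(b)] If $u_t-\operatorname{div}(A\nabla u)$ is bounded and the data vanish, then $u$ satisfies a global H\"older estimate (Theorem III.10.1).
\item[(c)] If $A$ is uniformly continuous, $F$ is bounded and the data vanish, then $u$ is bounded in $W^{2,1}_p$ for all $p<\infty$, and hence in $\mathcal C^{3/2}$ (Theorem IV.9.1 and Lemma II.3.3).
\end{itemize}

\medskip\noindent\emph{Step 1: a scalar problem.}
Let $D$ be the closed unit ball in $\mathbb{R}^{n+2}$, with its Euclidean Laplacian. For a radial function $u(x,t)$ put
\begin{gather*}
W=\tfrac12x\cdot\nabla u,\qquad\beta=(mu+W)|_{\partial D},\qquad\lambda=\sinh(r_0)\exp\int_0^t\beta,\\
A=\lambda^{-2}+|x|^2(1+u),\qquad F=2\beta W-2(1+u+W)(mu+W).
\end{gather*}
We look for $u$ with $A>0$ and
\begin{align}\label{scalar}
u_t=A\Delta u+F,\qquad u|_{\partial D}=\phi:=\eta^2/m^2-1-\lambda^{-2},\qquad u(\cdot,0)=0.
\end{align}
By \eqref{compat}, the data are compatible to first order.

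Suppose that $t_*=0$, or that a $\mathcal C^{5/2}$ solution is given on $[0,t_*]$. Continue it by a radial function $v\in\mathcal C^{3/2}(D\times[t_*,t_*+\delta])$ with $v(\cdot,t_*)=u(\cdot,t_*)$ and $\|v-u(\cdot,t_*)\|_{3/2}\leq1$. The resulting $A,F\in\mathcal C^{1/2}$ and $\phi\in\mathcal C^{5/2}$ are bounded and depend on $v$ in a Lipschitz way. They are compatible with $u(\cdot,t_*)$, and $A\geq c>0$ for small $\delta$. By (a), the linear problem with these coefficients has a radial solution $\mathcal Tv$, and
\[
\|\mathcal Tv\|_{5/2}\leq C,\qquad\|\mathcal Tv_1-\mathcal Tv_2\|_{5/2}\leq C\|v_1-v_2\|_{3/2},
\]
with $C$ independent of small $\delta$. Functions $\psi$ vanishing at $t_*$ satisfy $\|\psi\|_{3/2}\leq C\delta^{1/4}\|\psi\|_{5/2}$. So for small $\delta$, $\mathcal T$ is a contraction of the set of such $v$ into itself.

Hence \eqref{scalar} has a solution on a maximal interval $[0,T)$, of class $\mathcal C^{5/2}$ on compact subintervals. There $A,F\in\mathcal C^{3/2}$ and $\phi\in\mathcal C^{7/2}$, so $u\in\mathcal C^{7/2}$ by (a).

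\medskip\noindent\emph{Step 2: the metric.}
For $\rho=\lambda(t)|x|$ put
\[
q(\rho,t)=u(x,t),\quad w=\tfrac12\rho q_\rho,\quad f=1+\rho^2(1+q),\quad V=\rho(mq+w).
\]
Then $f=\lambda^2A>0$, and \eqref{scalar} becomes
\begin{align}\label{area}
q_t=f\Big(q_{\rho\rho}+\frac{n+1}{\rho}q_\rho\Big)-2(1+q+w)(mq+w),
\end{align}
where $q_t$ is taken at fixed $\rho$. This is a quasilinear parabolic equation on a domain in $\mathbb{R}^{n+2}$ with smooth coefficients and smooth initial data. So $q$ is a smooth function of $(\rho^2,t)$ for $\rho<\lambda(t)$.

Define $b$ by $b_t=V(b,t)$ and $b(r,0)=\sinh r$. Since $0$ and $\lambda(t)$ solve this ODE, $b(\cdot,t)$ is a diffeomorphism from $[0,r_0]$ onto $[0,\lambda(t)]$. Set $a=b_r/\sqrt{f(b,t)}$. The metric $g=a^2dr^2+b^2\gS$ is the pullback of
\[
f^{-1}d\rho^2+\rho^2\gS=g_{\mathbb{R}^n}-f^{-1}(1+q)(\rho\,d\rho)^2
\]
under $\rho=b(r,t)$, and so it is smooth on $M\times[0,T)$. Since $b_s^2=f$, the functions $q$ and $w$ agree with those in \eqref{def}. Thus \eqref{data} and the second equation in \eqref{ab} hold. For the first equation, note that
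\begin{gather*}
\frac{a_t}{a}=V_\rho-\frac{f_t+Vf_\rho}{2f},\qquad V_\rho=m(q+w)+\frac{\rho^2}{2}\Big(q_{\rho\rho}+\frac{n+1}{\rho}q_\rho\Big),\\
f_t+Vf_\rho=\rho^2\big(q_t+2(1+q+w)(mq+w)\big).
\end{gather*}
So \eqref{area} gives $a_t/a=m(q+w)$.

Up to the boundary, $q$ is $C^3$ and $V$ is $C^2$ in $\rho$, so $b$ is $C^2$ in $r$. By \eqref{ab},
\[
a=\Big(\frac{b}{\sinh r}\Big)^m\exp\Big(-m(m-1)\int_0^tq(b(r,\tau),\tau)\,d\tau\Big).
\]
Hence $a$ is $C^2$ in $r$. Then $b$ is $C^3$, because $b_r=a\sqrt f$, and the same formula shows that $a$ is $C^3$. Together with \eqref{ab}, this shows that $g$ is of class $C^3$.

\medskip\noindent\emph{Step 3: continuation.}
Suppose that $T<\infty$ and $0\leq q,w\leq C$, that is, $0\leq u,W\leq C$. Then $A$ lies between two positive constants, and $F$, $\phi'$ and $\nabla A\cdot\nabla u=4W(1+u+W)$ are bounded. Applied to $u-\phi$, (b) shows that $u$, and hence $A$, is uniformly H\"older continuous on $D\times[0,T)$. Then (c) bounds $u$ in $\mathcal C^{3/2}$, and (a) bounds it in $\mathcal C^{5/2}$. So $u$ extends to $t=T$ with $A>0$, and Step 1 continues it further. This contradicts the maximality of $T$. \qed

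\end{document}
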